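\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title[$G(3)$ and the super Hilbert--Cartan equation]{A short proof that $G(3)$ is the supersymmetry\\ of the super Hilbert--Cartan equation}
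\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kruglikov, Santi and The realized $G(3)$ as the symmetry superalgebra of super-extensions of the Hilbert--Cartan equation and of Cartan's involutive PDE system. They also computed the first and second Spencer cohomology of the two associated gradings. We give a short proof of these theorems that can be checked by hand. For the Hilbert--Cartan grading, the quadratic Casimir element leaves a handful of candidates for the cohomology, and the spurious ones are removed with one odd root vector of square zero. The contact grading reduces to this case, and one frame of vector fields handles both equations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

The exceptional Lie algebra $G(2)$ entered geometry in 1893, when E.\,Cartan and F.\,Engel exhibited it as a symmetry algebra in dimension five. Kac's classification \cite{Kac} contains a simple Lie superalgebra $G(3)$, of dimension $(17|14)$, whose even part is $G(2)\oplus\mathfrak{sp}(2)$. Its realization by differential equations is due to B.\,Kruglikov, A.\,Santi and D.\,The \cite{KST}. The purpose of this paper is to simplify the proof of their result. We work over $\C$, in the holomorphic category.

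\subsection{History: realizations of $G(2)$ and $G(3)$ as symmetry}
Classically \cite{Cartan}, $G(2)$ consists of the internal symmetries of $z'=\frac12(u'')^2$, and also of the contact symmetries of the system $u_{xx}=\frac13u_{yy}^3$, $u_{xy}=\frac12u_{yy}^2$. In \cite{KST} two odd independent variables $\nu,\tau$ are added. This gives the \emph{super Hilbert--Cartan (SHC) equation}
\begin{equation}\label{SHC}
z_y=\tfrac12u_{yy}^2+u_{y\nu}u_{y\tau},\quad z_\nu=u_{yy}u_{y\nu},\quad z_\tau=u_{yy}u_{y\tau},\quad u_{\nu\tau}=-u_{yy}
\end{equation}
for even functions $u,z$ of $(y|\nu,\tau)$, and the \emph{$G(3)$-contact super-PDE system}
\begin{equation}\label{PDE}
\begin{gathered}
u_{xx}=\tfrac13u_{yy}^3+2u_{yy}u_{y\nu}u_{y\tau},\quad u_{xy}=\tfrac12u_{yy}^2+u_{y\nu}u_{y\tau},\\
u_{x\nu}=u_{yy}u_{y\nu},\quad u_{x\tau}=u_{yy}u_{y\tau},\quad u_{\nu\tau}=-u_{yy}
\end{gathered}
\end{equation}
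for an even function $u$ of $(x,y|\nu,\tau)$.

The proof in \cite{KST} treats two gradings of $G(3)$ separately. It applies Kostant's theorem to the even part, and then determines the remaining differentials module by module, or by solving the cocycle equations in components. Related computations for $F(4)$ and $D(2,1;a)$ are in \cite{ST,EKT}. Kruglikov and Llabr\'es \cite{KL} later found the Tanaka--Weisfeiler prolongations for all parabolics of $G(3)$, by computer.

\subsection{The realization theorem}
An \emph{internal symmetry} of \eqref{SHC} is a vector field on the equation supermanifold that preserves its Cartan distribution. A \emph{contact symmetry} of \eqref{PDE} is a contact vector field on $J^1=J^1(\C^{2|2},\C^{1|0})$ whose prolongation to $J^2$ is tangent to the equation. The following holds globally, and also on any connected open subset.

\begin{theorem}[{\cite[Theorems 4.10 and 4.13]{KST}}]\label{T:main}
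The internal symmetry superalgebra of \eqref{SHC} and the contact symmetry superalgebra of \eqref{PDE} are both isomorphic to $G(3)$.
\end{theorem}

Explicit generators for both realizations are obtained in Proposition \ref{P:gen}.

\subsection{Spencer cohomology of $G(3)$}
Let $\m$ and $\m'$ be the negative parts of the SHC grading and of the contact grading of $\g=G(3)$, see \S\ref{S:roots}. We write $H^{d,n}$ for the part of $H^n$ of degree $d$ in the relevant grading.

\begin{theorem}[{\cite[Theorems 3.16 and 3.20]{KST}}]\label{T:SHC}
We have $H^{d,1}(\m,\g)=0$ for all $d\geq0$. For $d>0$ the group $H^{d,2}(\m,\g)$ vanishes, except that $H^{2,2}(\m,\g)\cong S^2\C^2$. This group is even and $\osp(1|2)$ acts trivially on it.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.9]{KST}}]\label{T:contact}
We have $H^{r,1}(\m',\g)=0$ for $r>0$, and $H^{r,2}(\m',\g)=0$ for $r=0$ and $r>1$. The groups $H^{0,1}$ and $H^{1,2}$ are irreducible $\osp(3|2)$-modules. Under $\fsl(2)\oplus\mathfrak{sp}(2)$,
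\begin{align*}
H^{0,1}(\m',\g)&\cong W_{6,0}\oplus W_{2,0}\oplus W_{4,1},\\
H^{1,2}(\m',\g)&\cong W_{7,0}\oplus W_{5,0}\oplus W_{3,0}\oplus W_{5,2}\oplus W_{7,1}\oplus W_{5,1}\oplus W_{3,1},
\end{align*}
where $W_{\ell,k}=S^\ell\C^2\boxtimes S^k\C^2$ has the parity of $k$.
\end{theorem}

The vanishing statements for $H^1$ are equivalent to $\g$ being the Tanaka--Weisfeiler prolongation of $\m$, respectively of $\m'$ together with $\mathfrak{cosp}(3|2)$; see \cite{Tanaka,KST2}.

\subsection{Method and structure of the paper}
The restriction that the Casimir element imposes on cohomology goes back to Kostant \cite{Kostant} and Casselman--Osborne \cite{CO}. For Lie superalgebras it is in general only a necessary condition, see Coulembier \cite{Cou}. Our observation is that very little more is needed for the SHC grading: the cocycle identity on one odd root vector does almost all of the remaining work.

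Several other ingredients are borrowed. The complete reducibility of $\osp(1|2)$-modules and the double fibration relating the two equations were already used in \cite{KST}. The description of the equations by a cubic form, and the generating function \eqref{top}, come from \cite{The,KST}. Viewing symmetries as parallel sections is standard in parabolic geometry \cite{Cap}. No result of \cite{KST} is assumed, and we do not discuss the curved geometries studied there.

Section \ref{S2} fixes a basis adapted to the equations. Section \ref{S3} computes the cohomology, and Section \ref{S4} treats the equations. Apart from the set-up in Section \ref{S2}, Theorem \ref{T:main} needs only \S\S\ref{S:constraints}--\ref{S:H1} and \S\S\ref{S:flat}--\ref{S:eqs}.

\section{Algebraic aspects of $G(3)$}\label{S2}

\subsection{Roots and gradings}\label{S:roots}
We use the following standard facts \cite[\S2.5]{Kac}. The even roots of $\g$ are $\pm2\delta$, $\pm\e_i$, $\e_i-\e_j$ and the odd roots are $\pm\delta$, $\pm\e_i\pm\delta$, where $\e_1+\e_2+\e_3=0$. The Killing form is nondegenerate, and we scale it so that $(\e_i,\e_j)=3\delta_{ij}-1$, $(\e_i,\delta)=0$, $(\delta,\delta)=-2$. The root spaces $\g^\alpha$ are one-dimensional, and
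\begin{equation}\label{R}
[\g^\alpha,\g^\beta]=\g^{\alpha+\beta}\quad\text{whenever $\alpha$, $\beta$ and $\alpha+\beta$ are roots.}
\end{equation}
Take $\e_2-\e_1$, $\e_1-\delta$, $\delta$ as simple roots. The positive even roots minus the positive odd roots then add up to $2\rho=2\e_2+\delta$.

A vector of weight $a\e_1+b\e_2+c\delta$ has \emph{SHC degree} $d=a+b$, \emph{contact degree} $r=b$, \emph{total degree} $r+d$, and the parity of $c$. The negative parts of $\g$ for these three gradings are denoted by $\m$, $\m'$ and $\n$. The notation $\g_d$ refers to the SHC grading unless we say otherwise. The roots of $\g_1$, $\g_2$, $\g_3$ are, respectively,
\[
\e_1+\omega,\ \ \e_2+\omega;\qquad \e_1+\e_2+\omega;\qquad 2\e_1+\e_2,\ \ \e_1+2\e_2\qquad(\omega=0,\pm\delta).
\]
Moreover $\g_0=\C\oplus\fsl(2)\oplus\osp(1|2)$, with roots $\pm(\e_2-\e_1)$, $\pm\delta$, $\pm2\delta$.

\subsection{Representations of $\g_0$}
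Finite-dimensional $\osp(1|2)$-modules are completely reducible \cite{DH}. The irreducible module $V_k$ has the weights $k\delta,(k-1)\delta,\dots,-k\delta$, each once. Comparing characters gives
\[
V_k\otimes V_l=V_{|k-l|}\oplus V_{|k-l|+1}\oplus\dots\oplus V_{k+l},\qquad \Lambda^2V_1=V_2,\qquad S^2V_1=V_0\oplus V_1,
\]
where $\Lambda$ and $S$ are taken in the super sense. Hence all cochain spaces of $\m$ below are completely reducible $\g_0$-modules. We say that the module $S^j\C^2\boxtimes V_k$, placed in degree $d$, has \emph{type} $(d;j,k)$. Its highest weight is
\begin{equation}\label{hw}
\mu=\tfrac12(d-j)\e_1+\tfrac12(d+j)\e_2+k\delta,
\end{equation}
so $j\equiv d \bmod 2$. We have $\g_{-d}^*\cong\g_d$ and
\begin{equation}\label{types}
\begin{gathered}
\g_{\pm1}=(\pm1;1,1),\qquad \g_{\pm2}=(\pm2;0,1),\qquad \g_{\pm3}=(\pm3;1,0),\\
\g_0=(0;0,0)\oplus(0;2,0)\oplus(0;0,2),\qquad \Lambda^2\g_1=(2;2,2)\oplus(2;0,0)\oplus(2;0,1).
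\end{gathered}
\end{equation}

\subsection{A cubic form and the symbol algebras}
Let $t^1$ be an even variable and $t^2,t^3$ odd variables. Indices $a,b,c$ run over $1,2,3$, repeated indices are summed, $|a|$ is the parity of $t^a$, and derivatives act from the left. Set
\[
F=\tfrac16(t^1)^3+t^1t^2t^3,\qquad F_a=\p_{t^a}F,\qquad F_{ab}=\p_{t^a}F_b,\qquad F_{abc}=\p_{t^a}F_{bc}.
\]
The constants $F_{abc}$ are supersymmetric. Up to permutation, the nonzero ones are $F_{111}=1$ and $F_{123}=-1$. Let $(\omega_1,\omega_2,\omega_3)=(0,\delta,-\delta)$.

\begin{lemma}\label{L:basis}
The algebra $\n$ has a basis of root vectors
\[
\begin{array}{c|c|c|c|c|c}
K&P_a&D_a&Q^a&R&S\\ \hline
\e_1-\e_2&-\e_1+\omega_a&-\e_2+\omega_a&-\e_1-\e_2-\omega_a&-2\e_1-\e_2&-\e_1-2\e_2
\end{array}
\]
whose only nonzero brackets, up to order, are
\begin{equation}\label{br}
[P_a,K]=D_a,\quad [P_a,D_b]=F_{cab}Q^c,\quad [P_a,Q^c]=\delta_a^cR,\quad [D_a,Q^c]=-\delta_a^cS,\quad [K,R]=S.
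\end{equation}
\end{lemma}

\begin{proof}
Choose $K$ and $P_a$, and put $D_a=[P_a,K]$. The $P_a$ supercommute, so $[P_a,[P_b,D_c]]$ is supersymmetric in $a,b,c$. By \eqref{R} it is nonzero exactly when $\omega_a+\omega_b+\omega_c=0$. After choosing $R$ and rescaling $P_2$, it therefore equals $F_{abc}R$. Normalize $Q^c$ by the third relation; the second then follows. Put $S=[K,R]$. The brackets not listed vanish because the sum of the two roots is not a root. In particular $[K,Q^c]=0$, so the Jacobi identity gives $[D_a,Q^c]=-[K,[P_a,Q^c]]=-\delta_a^cS$.
\end{proof}

The subalgebra $\m$ is spanned by all these vectors except $K$, and $\m'$ by all except the $P_a$. Both are ideals of $\n$. By \eqref{br}, $\m$ is generated by $\g_{-1}=\langle P_a,D_a\rangle$, and $\n$ by $\langle K,P_a\rangle$.

\section{The Spencer cohomology}\label{S3}

We write $\p$ for the Chevalley--Eilenberg differential, and $H^n(\m)$ for cohomology with trivial coefficients. The adjoint module has a unique line of lowest weight vectors, namely $\C S$. It follows that $H^0(\m,\g)=\g_{-3}$, and that $H^0(\m',\g)$ lies in contact degree $-2$.

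\subsection{Two constraints on cohomology classes}\label{S:constraints}
Put
\[
\chi(d,j,k)=d(d-2)+3j(j+2)-4k(k+1).
\]

\begin{lemma}\label{L:cas}
Every type occurring in $H^n(\m)$ has $\chi=0$. Every type occurring in $H^n(\m,\g)$ has $\chi=24$.
\end{lemma}

\begin{proof}
This is the argument of Casselman and Osborne. By the PBW theorem, the quadratic Casimir element $\Omega$ is congruent modulo $U(\g)\m$ to some $\Omega_0\in U(\g_0)$. On a $\g_0$-lowest weight vector of weight $\lambda$, the element $\Omega_0$ acts by $(\lambda,\lambda-2\rho)$. For the type $(d;j,k)$ we have $\lambda=\frac12(d+j)\e_1+\frac12(d-j)\e_2-k\delta$, and this number is $\frac12\chi(d,j,k)$. So $\Omega$ acts on the $\g$-module $M=\C$ by $\kappa=0$, and on $M=\g$ by $\kappa=\frac12\chi(-3,1,0)=12$.

Take an injective resolution $I^\bullet$ of the $\g$-module $M$. Since $U(\g)$ is free over $U(\m)$, it is also $\m$-injective. Thus $H^\bullet(\m,M)$ is, as a $\g_0$-module, the cohomology of the invariants $(I^\bullet)^{\m}$. The endomorphism $\Omega-\kappa$ of $I^\bullet$ lifts the zero map of $M$, so it has a $\g$-linear null-homotopy, and this homotopy preserves the invariants. On the invariants $\Omega=\Omega_0$. Hence $\Omega_0=\kappa$ on $H^\bullet(\m,M)$.
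\end{proof}

For $-2\le d\le5$, $0\le j\le4$ and $j\equiv d\bmod2$, the solutions of $\chi=24$ are
\begin{equation}\label{list}
\begin{array}{c|c|c|c|c}
d&-2,\ 4&-1,\ 3&0,\ 2&5\\ \hline
(j,k)&(2,1)&(3,2)&(2,0),\ (4,3)&(1,0)
\end{array}
\end{equation}

The second constraint comes from $D_3$, the lowest weight vector of $\g_{-1}$. It is odd, satisfies $[D_3,D_3]=0$, and has weight $-\beta$, where $\beta=\e_2+\delta$.

\begin{lemma}\label{L:odd}
Let $\varphi$ be a $\g$-valued $n$-cocycle on $\m$ that is a $\g_0$-highest weight vector of weight $\mu$. If $\mu-n\beta$ and $\mu-(n+1)\beta$ are roots, then $\varphi$ vanishes on the $\g_0$-submodule of $\Lambda^n\g_{-1}$ generated by $D_3\wedge\dots\wedge D_3$.
\end{lemma}

\begin{proof}
The vector $v=\varphi(D_3,\dots,D_3)$ lies in $\g^{\mu-n\beta}$, and $0=\p\varphi(D_3,\dots,D_3)=\pm(n+1)[D_3,v]$. By \eqref{R}, $v=0$. The submodule is obtained from $D_3\wedge\dots\wedge D_3$ by applying raising operators, and these supercommute with $\varphi$.
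\end{proof}

\subsection{The first cohomology}\label{S:H1}

\begin{proposition}\label{P:H1}
We have $H^1(\m,\g)=(-2;2,1)$. In the notation $V_k[r,d]$ for a copy of $V_k$ of contact degree $r$ and SHC degree $d$,
\begin{equation}\label{H1n}
H^1(\n,\g)=V_1[-2,-2]\oplus V_0[0,-3].
\end{equation}
\end{proposition}

\begin{proof}
A $1$-cocycle on $\m$ is determined by its restriction to $\g_{-1}$, so the cocycles embed in $\g_1\otimes\g$. The types in this module have $-2\le d\le4$ and $j\le3$, with $j=3$ only for $d=1$. By \eqref{list} there are four candidates, and each occurs once in $\g_1\otimes\g$.
\begin{itemize}
\item The type $(-2;2,1)$ survives. Indeed there are no $2$-cochains of degree $-2$, and $\g_{-2}$ has a different type.
\item The type $(0;2,0)$ consists of the coboundaries $\p(\fsl(2))$.
\item For $(2;2,0)$ we have $\mu=2\e_2$, and $\mu-\beta=\e_2-\delta$ and $\mu-2\beta=-2\delta$ are roots.
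\item For $(4;2,1)$ we have $\mu=\e_1+3\e_2+\delta$, and $\mu-\beta=\e_1+2\e_2$ and $\mu-2\beta=\e_1+\e_2-\delta$ are roots.
\end{itemize}
By Lemma \ref{L:odd} there are no cocycles of the last two types. This proves the first claim.

Since $\n=\m\oplus\C K$, the Hochschild--Serre spectral sequence of the ideal $\m$ reduces to short exact sequences
\[
0\to K^*\otimes\frac{H^{q-1}(\m,\g)}{K\cdot H^{q-1}(\m,\g)}\to H^q(\n,\g)\to H^q(\m,\g)^K\to0.
\]
Here $K$ is the lowering operator of $\fsl(2)$, and $K^*$ has weight $\e_2-\e_1$. So a summand $(d;j,k)$ of $H^q(\m,\g)$ contributes
\begin{equation}\label{transfer}
V_k\big[\tfrac{d-j}2,d\big]\ \text{ to }H^q(\n,\g)\qquad\text{and}\qquad V_k\big[\tfrac{d+j}2+1,d\big]\ \text{ to }H^{q+1}(\n,\g).
\end{equation}
Applying this to $H^1(\m,\g)$ and to $H^0(\m,\g)=(-3;1,0)$ gives \eqref{H1n}.
\end{proof}

\subsection{The second cohomology}
We first check that $\m$ has only quadratic relations.

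\begin{lemma}\label{L:rel}
We have $H^2(\m)=(2;2,2)\oplus(2;0,0)$.
\end{lemma}

\begin{proof}
In degree $2$ the cohomology is $\Lambda^2\g_1/\g_2$, which is the stated module. In higher degrees, the types in $\Lambda^2\m^*$ are $(3;1,k)$ with $k\le2$, $(4;0,1)$, $(4;2,1)$, $(4;0,2)$, $(5;1,1)$ and $(6;0,0)$. Only $(4;0,1)$ has $\chi=0$, and it lies in $\g_1\otimes\g_3$. Let $\psi$ be its vector of weight $2\e_1+2\e_2$. The only values of $\psi$ that can be nonzero are $\psi(P_1,S)$ and $\psi(D_1,R)$, and they are equal because $K\cdot\psi=0$. By \eqref{br}, $\p\psi(P_1,D_1,Q^1)$ is their sum, up to sign. So $\psi$ is not closed.
\end{proof}

Filter the cochains $\Lambda^\bullet\m^*\otimes\g$ by the degree of the first factor. The terms of $\p$ that involve the action on $\g$ raise this degree. We obtain a spectral sequence of $\g_0$-modules with first page $H^\bullet(\m)\otimes\g$, converging to $H^\bullet(\m,\g)$. We use two consequences.
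\begin{enumerate}
\item[(a)] A $2$-cocycle that vanishes on $\Lambda^2\g_{-1}$ is exact, since $H^2(\m)$ lies in degree $2$.
\item[(b)] Fix a type, and let $e_n$ and $h_n$ be its multiplicities in $H^n(\m)\otimes\g$ and $H^n(\m,\g)$. Then $e_n=h_n+b_n+b_{n+1}$, where $b_n\ge0$ is its total multiplicity in the images of the differentials arriving in cochain degree $n$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{T:SHC}]
The claim on $H^1$ is contained in Proposition \ref{P:H1}. The types in $H^2(\m)\otimes\g$ have $d\le5$ and $j\le4$, and $j=4$ forces $k=2$. By \eqref{list}, four candidates with $d>0$ remain. By complete reducibility, a highest weight class is represented by a highest weight cocycle $\varphi$.

\smallskip\noindent\underline{Type $(4;2,1)$.}
From \eqref{types} and $H^1(\m)=\g_1$ we get $(e_0,e_1,e_2)=(0,1,1)$. As $h_1=0$, (b) gives $b_2=1$, and so $h_2=0$.

\smallskip\noindent\underline{Type $(2;2,0)$.}
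Here $(e_0,e_1,e_2)=(0,1,2)$. The two copies in $H^2(\m)\otimes\g$ come from $(2;2,2)\otimes(0;0,2)$ and $(2;0,0)\otimes(0;2,0)$. Again $b_2=1$. A summand $(d;j,k)$ of $H^3(\m)$ has $d\ge3$, so it can contribute to $e_3$ only when tensored with $\g_{-1}$, $\g_{-2}$ or $\g_{-3}$. This requires $j\ge1$ and $k\le1$, whence $\chi\ge3+9-8>0$, contrary to Lemma \ref{L:cas}. Thus $e_3=0$, $b_3=0$ and $h_2=1$.

\smallskip\noindent\underline{Type $(3;3,2)$.}
We have $\mu=3\e_2+2\delta$, and $\mu-2\beta=\e_2$ and $\mu-3\beta=-\delta$ are roots. By Lemma \ref{L:odd}, $\varphi$ vanishes on the summand $(-2;2,2)$ of $\Lambda^2\g_{-1}$. It vanishes on the other two summands as well, because maps from these to $\g_1$ have $j=1$. By (a), $\varphi$ is exact.

\smallskip\noindent\underline{Type $(5;1,0)$.}
Now $\mu=2\e_1+3\e_2$, and $\varphi$ is $\osp(1|2)$-invariant. There is no $V_2$ in $\g_3$ and no $V_1$ in $\g_0$, so
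\[
\varphi(P_a,P_b)=\varphi(D_a,D_b)=\varphi(Q^a,R)=0.
\]
Also $\varphi(P_a,R)=0$, because $2\e_2-\e_1+\omega_a$ is not a root. The cocycle identity on $(D_3,D_3,R)$ reads $[D_3,\varphi(D_3,R)]=0$, where $\varphi(D_3,R)\in\g^{\e_2-\delta}$. Since $-2\delta$ is a root, $\varphi(D_3,R)=0$, and by invariance $\varphi(D_a,R)=0$ for all $a$. The cocycle identity on $(P_a,D_b,R)$ now reduces to $[R,\varphi(P_a,D_b)]=0$, where $\varphi(P_a,D_b)\in\g^{\e_1+2\e_2}$. Since $\e_2-\e_1$ is a root, $\varphi(P_a,D_b)=0$. By (a), $\varphi$ is exact.

\smallskip
So the part of $H^2(\m,\g)$ of positive degree is a single copy of $(2;2,0)$.
\end{proof}

\begin{remark}
The type $(2;2,0)$ occurs once among the $1$-cochains. As in Proposition \ref{P:H1}, the coboundary of its highest weight vector is nonzero on $(D_3,D_3)$. Hence every class in $H^{2,2}(\m,\g)$ has a unique representative of type $(2;2,0)$ that vanishes on $(-2;2,2)\subset\Lambda^2\g_{-1}$. By (a), the class is determined by the value of this representative on the line $(-2;0,0)$. That value is a binary quadratic form in $\fsl(2)\cong S^2\C^2$. This normalization differs from the one written out in components in \cite{KST}.
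\end{remark}

\subsection{The contact grading}
The part of $\g$ of contact degree zero is $\C\oplus\ff$, where $\ff=\osp(3|2)$ has the positive roots $\e_1$, $\e_1\pm\delta$, $\delta$, $2\delta$. Let $L(\ell,k)$ be the irreducible $\ff$-module of highest weight $\frac\ell2\e_1+k\delta$, and suppose it is finite-dimensional. The $\rho$-vector of $\ff$ is $\frac12(\delta-\e_1)$, so $L(\ell,k)$ is typical if and only if $\ell-1\ne\pm(2k+1)$. We use Kac's theorem on typical modules \cite[Theorem 1]{Kac2}. It says that a typical $L(\ell,k)$ is a direct summand of every finite-dimensional module containing it, and that its character is given by the Weyl--Kac formula, which here reads
\begin{equation}\label{char}
\ch L(\ell,k)=(e^{\e_1}+e^{-\e_1}+e^{\delta}+e^{-\delta})\cdot\ch S^{\ell-2}\C^2\cdot\ch V_k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:contact}]
By \eqref{transfer}, Proposition \ref{P:H1} and Theorem \ref{T:SHC},
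\begin{equation}\label{H2n}
H^2(\n,\g)=V_1[1,-2]\oplus(\text{terms of contact degree}\le0).
\end{equation}
Let $\fa=\langle P_a\rangle\subset\ff$. It acts nilpotently, so every nonzero finite-dimensional $\ff$-module has nonzero $\fa$-invariants. The Hochschild--Serre spectral sequence $H^p(\fa,H^q(\m',\g))\Rightarrow H^{p+q}(\n,\g)$ preserves the contact degree $r$, which we fix.

For $r\ge0$ its row $q=0$ vanishes, so $H^{r,1}(\m',\g)^{\fa}\cong H^{r,1}(\n,\g)$. By \eqref{H1n}, $H^{r,1}(\m',\g)=0$ for $r>0$. For $r>0$ the row $q=1$ therefore vanishes too, and $H^{r,2}(\m',\g)^{\fa}\cong H^{r,2}(\n,\g)$. By \eqref{H2n}, $H^{r,2}(\m',\g)=0$ for $r>1$. A $2$-cochain of contact degree $0$ is a super-skew form on $\langle K,D_a,Q^a,R\rangle$ with values in $\C S$. It is exact because the bracket is a nondegenerate form of this kind.

The $\fa$-invariants of $H^{0,1}$ and $H^{1,2}$ are $V_0[0,-3]$ and $V_1[1,-2]$. Both are irreducible under $\osp(1|2)$, so each of the two groups has a unique irreducible $\ff$-submodule. The lowest weights are $-3\e_1$ and $-3\e_1+\e_2-\delta$. On the Cartan subalgebra of $\ff$ we have $\e_2=-\frac12\e_1$, and $-1$ lies in the Weyl group of $\ff$. Hence the submodules are $L(6,0)$ and $L(7,1)$. They are typical, so they split off and must be the whole groups. Expanding \eqref{char} gives the stated decompositions.
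\end{proof}

The odd reflection in $\e_1-\delta$ changes the labels $(6,0)$ and $(7,1)$ to $(4,1)$ and $(5,2)$, which are the ones used in \cite{KST}.

\section{The supersymmetries of the two equations}\label{S4}

\subsection{Symmetries of flat models}\label{S:flat}
In this subsection $\g=\bigoplus\g_i$ is either the SHC grading or the total grading. Thus $\g_-$ is $\m$ or $\n$, and we put $\fp=\g_{\ge0}$. In both cases $\g_{-1}$ generates $\g_-$, and no nonzero element of $\fp$ commutes with $\g_-$. By Proposition \ref{P:H1}, $H^1(\g_-,\g)$ lies in negative degrees.

\begin{proposition}\label{P:flat}
Let $v\mapsto X_v$ be a homomorphism from $\g_-$ to the vector fields on $\C^{p|q}$ that takes a basis to a frame. Let $\cD$ be the distribution spanned by the image of $\g_{-1}$. On any connected open set, the symmetry superalgebra of $\cD$ is isomorphic to $\g$. Moreover, the symmetries preserve the distribution given by any $\fp$-submodule of $\g/\fp\cong\g_-$.
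\end{proposition}

\begin{proof}
Let $\cO$ be the structure sheaf, and extend $X$ to $\cO\otimes\g_-$ by $\cO$-linearity. The operators $\nabla_v=X_v+\ad v$, for $v\in\g_-$, are derivations of $\cO\otimes\g$ and satisfy $[\nabla_v,\nabla_w]=\nabla_{[v,w]}$. So they define a flat connection. Its parallel sections form a Lie superalgebra, which evaluation at a point identifies with $\g$. Write $s=s_-+s_+$ according to $\g=\g_-\oplus\fp$, and put $\xi_s=X_{s_-}$. Then
\begin{equation}\label{comm}
[X_v,\xi_s]=\xi_{\nabla_vs}-\xi_{[v,s_+]}.
\end{equation}

Let $s$ be parallel. By \eqref{comm}, $\xi_s$ preserves the distribution given by any $\fp$-submodule of $\g/\fp$, and in particular $\cD$. If $s'$ is also parallel, then $\xi_s(s')=-[s_-,s']$, and so
\[
[\xi_s,\xi_{s'}]=\xi_{-[s_-,s']-[s,s'_-]+[s_-,s'_-]}=-\xi_{[s,s']}.
\]
If $\xi_s=0$, then the lowest graded component of $s$ lies in $\cO\otimes\fp$ and commutes with $\g_-$, so $s=0$. Thus $s\mapsto-\xi_s$ embeds $\g$ in the symmetry superalgebra.

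Conversely, write a given symmetry as $\xi_s$ with $s\in\cO\otimes\g$, and put $\varphi(v)=\nabla_vs$. Flatness gives
\[
\varphi([v,w])=\nabla_v\varphi(w)-(-1)^{|v||w|}\nabla_w\varphi(v).
\]
By \eqref{comm}, $\varphi(\g_{-1})\subset\cO\otimes\g_{\ge-1}$. By induction $\varphi(\g_{-i})\subset\cO\otimes\g_{\ge-i}$ for all $i$, so the cochain $\varphi$ has only components of degree $\ge0$. Let $\varphi_d$ be the lowest one. The derivatives $X_v$ raise the degree of a cochain, so the identity above says that $\varphi_d$ is a cocycle with coefficients in $\cO$. Hence $\varphi_d(v)=[v,s']$ for some $s'\in\cO\otimes\g_d$. Replacing $s$ by $s-s'$ leaves $\xi_s$ unchanged and raises $d$. After finitely many steps $s$ is parallel.
\end{proof}

\subsection{One frame for both equations}\label{S:eqs}
Write $(x^0,x^1,x^2,x^3)=(x,y,\nu,\tau)$, and let $i,j$ run from $0$ to $3$. The contact forms on $J^2$ are $\sigma=du-dx^iu_i$ and $\sigma_j=du_j-dx^iu_{ij}$. With $(t^1,t^2,t^3)=(u_{yy},-u_{y\tau},u_{y\nu})$, the system \eqref{PDE} becomes
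\[
u_{00}=2F,\qquad u_{0a}=F_a,\qquad u_{ab}=F_{ab}.
\]
It defines a supermanifold $\cE\cong\C^{6|6}$ with coordinates $(x^i,u,u_i,t^a)$. Its Cartan distribution $\cH$ is spanned by the fields $P_a=\p_{t^a}$ and the truncated total derivatives
\[
D_0=\p_x+u_0\p_u+2F\p_{u_0}+F_b\p_{u_b},\qquad D_a=\p_{x^a}+u_a\p_u+F_a\p_{u_0}+F_{ab}\p_{u_b}.
\]
Using Euler's identities $t^aF_a=3F$, $t^aF_{ab}=2F_b$ and $t^aF_{abc}=F_{bc}$, define
\begin{gather*}
K=t^aD_a-D_0=-\p_x+t^a\p_{x^a}+(t^au_a-u_0)\p_u+F\p_{u_0}+F_b\p_{u_b},\\
Q^c=t^c\p_{u_0}+(-1)^{|c|}\p_{u_c},\qquad R=\p_{u_0},\qquad S=\p_u.
\end{gather*}
The fields $K,P_a,D_a,Q^a,R,S$ form a frame of $\cE$, and they have exactly the brackets \eqref{br}. Indeed, bracketing with $P_a$ differentiates the coefficients. This gives the first three relations, since $F_{abc}=(-1)^{|c|}F_{cab}$. Among the remaining fields, only the coefficients of $\p_u$ depend on variables other than $t$. These give $[D_a,Q^c]=-\delta_a^cS$ and $[K,R]=S$, while $[K,D_a]$, $[K,Q^c]$ and $[D_a,D_b]$ vanish.

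\begin{proof}[Proof of Theorem \ref{T:main}]
The equation \eqref{SHC} reads $z_a=F_a$, $u_{ab}=F_{ab}$. Setting $z=u_0$ identifies it with the hypersurface $\Sigma=\{x=0\}\subset\cE$, with Cartan distribution $\langle P_a,D_a\rangle$. The fields $P_a,D_a,Q^a,R,S$ restrict to a frame of $\Sigma$ with the brackets of $\m$. Proposition \ref{P:flat} proves the first claim.

For the second claim, Proposition \ref{P:flat} shows that $\cD=\langle K,P_a\rangle$ on $\cE$ has symmetry superalgebra $\g$. We show that the symmetries of $\cD$ are precisely the contact symmetries.

A prolonged contact symmetry restricts to a vector field on $\cE$, from which it is recovered by projecting to $J^1$. This field preserves $\cH=\langle K,P_a,D_a\rangle$ and the vertical distribution $\langle P_a\rangle$. By \eqref{br}, the Cauchy characteristics of $\cH$ are the multiples of $K$, because no nonzero vector is in the kernel of the cubic form $F_{abc}$. So the field also preserves $\langle K\rangle$, and hence $\cD$.

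Conversely, let $\xi$ be a symmetry of $\cD$. The parabolic of the total grading is $\{r\ge0,\,d\ge0\}$, and it preserves the subspaces $\{r\ge0\}$, $\{r\ge-1\}$ and $\{d\ge-1\}$ of $\g$. So $\xi$ preserves $\langle P_a\rangle$, $\ker\sigma$ and $\cH$. The first two facts say that $\xi$ projects to a contact field $\eta$ on $J^1$. The third says that $\mathcal L_\xi\sigma_j\equiv0$ modulo the contact forms. The coefficients of $dx^i$ in this congruence express $\xi(u_{ij})$ in terms of $\eta$, by the same formula that defines the prolongation of $\eta$. So this prolongation agrees with $\xi$ along $\cE$, and is therefore tangent to $\cE$.
\end{proof}

\subsection{Explicit generators}
A contact field $\eta$ is determined by its generating function $\iota_\eta\sigma$, and the commutator of fields induces the Lagrange bracket of functions. Put
\begin{gather*}
A=\tfrac12y^2+\nu\tau,\qquad \Phi=\tfrac16y^3+y\nu\tau,\qquad N=\nu u_\nu+\tau u_\tau,\\
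B=\tfrac23u_y^2+\tfrac13u_\nu u_\tau,\qquad \Psi=\tfrac29u_y^3+\tfrac13u_yu_\nu u_\tau.
\end{gather*}
The function of top degree in \cite{KST} is then
\begin{equation}\label{top}
f=u(u-x^iu_i)-\Phi u_x+x\Psi+AB+\tfrac13yu_yN.
\end{equation}

\begin{proposition}\label{P:gen}
The generating functions of the contact symmetries of \eqref{PDE} are spanned by $f$ and its iterated Lagrange brackets with the $x^i$ and $u_i$. If $\xi$ runs over the corresponding fields on $\cE$, then $(\xi+\xi(x)K)|_\Sigma$ runs over the internal symmetries of \eqref{SHC}.
\end{proposition}

\begin{proof}
\underline{Step 1: $K^2f=0$.}
Let $\Phi_a$ and $\Phi_{ab}$ be $F_a$ and $F_{ab}$ with each $t^c$ replaced by $x^c$, and set
\[
Y_a=-x\p_{x^a}+\Phi_a\p_u+u_a\p_{u_0}+\Phi_{ab}\p_{u_b}.
\]
Evaluating on the coordinates gives $[Y_a,K]=-D_a$, so $P_a+Y_a$ commutes with $K$. The five terms of $f$ are mapped as follows:
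\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
&Y_1&Y_2\\ \hline
u(u-x^iu_i)&-A(xu_x+yu_y+N)&-y\tau(xu_x+yu_y+N)\\
-\Phi u_x&xAu_x-\Phi u_y&xy\tau u_x-\Phi u_\nu\\
x\Psi&x(yB+\frac13u_yN)&x(\tau B+\frac13yu_yu_\nu)\\
AB&-xyB+\frac13A(4yu_y+N)&-x\tau B+\frac13A(4\tau u_y+yu_\nu)\\
\frac13yu_yN&\frac13(y^2N-xu_yN+2y\nu\tau u_y)&\frac13y(\tau N-xu_yu_\nu+y\tau u_y)
\end{array}
\]
Each column adds up to zero. The substitution $(\nu,\tau,u_\nu,u_\tau)\mapsto(\tau,-\nu,u_\tau,-u_\nu)$ fixes $f$ and takes $Y_2$ to $Y_3$. So $Y_af=0$ for all $a$, and $P_aK^2f=-Y_aK^2f$. At $t=0$ we have $K^2f=(\p_x+u_0\p_u)^2f=0$. Induction on the degree in $t$ gives $K^2f=0$.

\smallskip\noindent\underline{Step 2: $f$ generates a symmetry.}
The prolonged contact field of an even function $f$ sends $u_{ij}$ to $h_{ij}=D_iD_jf$. Applying $P_b$ and then $P_a$ to $K^2f=0$, we get from \eqref{br}
\[
KD_bf=0,\qquad h_{ab}=\zeta^cF_{cab},\quad\text{where }\zeta^c=-KQ^cf.
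\]
Thus $KD_jf=0$ for all $j$, that is, $h_{0j}=t^ah_{aj}$. By Euler's identities, $h_{0b}=\zeta^cF_{cb}$ and $h_{00}=2\zeta^cF_c$. So $h_{ij}=\zeta^c\p_{t^c}u_{ij}$ on $\cE$, which is the tangency condition.

\smallskip\noindent\underline{Step 3: spanning.}
The functions $1$, $x^i$, $u_i$ and $2u-x^iu_i$ generate symmetries, as their prolonged fields annihilate all the $u_{ij}$. The last one grades the finite-dimensional symmetry superalgebra. A function of weight $w$ has degree $w-2$, where $x^i,u_i$ have weight $1$ and $u$ has weight $2$. The negative part is $\langle1\rangle\oplus\langle x^i,u_i\rangle$. The Killing form pairs opposite degrees, so the top component has degree $2$ and is spanned by $f$. By the PBW theorem, $f$ and its iterated brackets with the negative part span an ideal. By simplicity, this ideal is the whole superalgebra.

Finally, $\xi+\xi(x)K$ is $\xi$ with its $K$-component removed. The last claim follows because restriction to $\Sigma$ identifies the parallel sections on $\cE$ with those on $\Sigma$.
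\end{proof}

\end{document}
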